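# A short proof of Salter's theorem on surface bundles with many fiberings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salter proved that a closed 4-manifold can be a surface bundle over a surface in arbitrarily many ways. We derive all three parts of his theorem from one elementary gluing lemma and one formula. The proof uses no isotopies of gluing maps and no computation of monodromy. It also improves Salter's lower bound on the number of fiberings, and it gives manifolds of nonzero signature with arbitrarily many fiberings.

## 1. Introduction

A *fibering* of a closed orientable smooth 4-manifold $E$ is a smooth fiber bundle $p\colon E\to C$ whose base and fiber are closed connected orientable surfaces of genus at least 2. It is *Torelli* if its monodromy acts trivially on the first integral homology of the fiber.

Fiberings $p,p'$ of $E$ are *fiberwise diffeomorphic* if $p'\phi=\alpha p$ for some diffeomorphisms $\phi,\alpha$. They are *$\pi_1$-fiberwise diffeomorphic* if, in addition, $\phi_*$ preserves the fiber subgroup $\ker p_*\le\pi_1E$. We call $p$ and $p'$ *distinct* if $\ker p_*\ne\ker p'_*$. Since $\phi_*(\ker p_*)=\ker p'_*$, distinct fiberings are not $\pi_1$-fiberwise diffeomorphic.

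### Known results

Atiyah [A] and Kodaira [K] constructed manifolds of nonzero signature with two fiberings. Johnson [J] showed that the number of distinct fiberings is always finite. The first examples with more than two are due to Salter.

**Theorem 1** (Salter [S, Theorem 1.2]).

1. *For every $n\ge3$ and $g_1\ge2$, some 4-manifold has $n$ distinct fiberings over surfaces of pairwise different genera $g_1,\dots,g_n$. Fiberings with different base genera have different fiber genera, and so are not fiberwise diffeomorphic.*
2. *There are examples as in (1) in which one of the fiberings is Torelli.*
3. *For every $n\ge1$, some 4-manifold of Euler characteristic $24n-8$ has $2^n$ distinct fiberings.*

Let $N(d)$ be the largest number of distinct fiberings of a manifold with $\chi\le4d$. Part (3) gives $N(6n-2)\ge2^n$. Chen [C] later showed that Salter's basic example has exactly four fiberings and that the Atiyah–Kodaira manifold has exactly two. I know of no proof of Theorem 1 other than Salter's, and of no better lower bound for $N$.

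### What is new

Our manifolds are section sums of products of surfaces along graphs of covering maps. That idea is Salter's, who credits an example of Korkmaz and a suggestion of Margalit. What is new is the proof, which removes the two technical parts of [S] and merges its constructions.

* **No regluing.** In [S], each fibering needs its own gluing maps and collars, and an isotopy along geodesics then identifies the resulting manifolds. We glue once. Lemma 2 shows that any submersion whose restrictions to the two surfaces being joined are the same covering map extends over the sum, unchanged.
* **No monodromy computation.** In [S], part (2) is proved by constructing a disk-pushing representation, computing its action on homology, and identifying it with the monodromy. This is done for the basic example, which has four fiberings over the same surface. Here the other fiberings force one fibering to be Torelli. This gives (2) for every $n$ and $g_1$, with pairwise different genera.
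* **One construction.** A single formula replaces the three constructions of [S].

The proof of Theorem 1 occupies Sections 2–4. Beyond elementary topology, it uses only Ehresmann's theorem: a submersion from a closed manifold to a connected manifold is a fiber bundle.

Section 5 contains two by-products. The first is the bound $N(2n-1)\ge2^n$. The second answers Salter's question [S, §3] whether a 4-manifold of nonzero signature can have three or more fiberings.

## 2. The gluing lemma

Let $M$ be a closed 4-manifold and $S$ a closed surface, both possibly disconnected. Let $V\to S$ be a Euclidean plane bundle, with unit circle bundle $\pi\colon U\to S$. Let $\nu_-,\nu_+$ be embeddings of the open unit disk bundle of $V$ into $M$ with disjoint images. Write $\sigma_\pm\colon S\to M$ for their restrictions to the zero section, and put
$$M^\circ=M\setminus\bigl(\sigma_-(S)\cup\sigma_+(S)\bigr).$$

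Let $\rho(s)=e^{-1/s^2}$, with $\rho(0)=0$. This smooth function vanishes to infinite order at $0$ and maps each of $(-\infty,0)$ and $(0,\infty)$ diffeomorphically onto $(0,1)$. Form $E$ from $M^\circ$ and the *neck* $U\times\mathbb R$ by identifying
$$(u,s)\sim\nu_-(\rho(s)u)\quad(s<0),\qquad\qquad (u,s)\sim\nu_+(\rho(s)u)\quad(s>0).$$

Topologically, we have deleted two open tubes of radius $\rho(1)$ and inserted $U\times[-1,1]$. The identifications are diffeomorphisms of open sets, so $E$ is a closed smooth manifold. As a set, $E=M^\circ\sqcup(U\times\{0\})$. We say that $E$ is obtained by *joining $\sigma_-$ to $\sigma_+$*.

**Lemma 2.** *Let $p\colon M\to C$ be a submersion. Suppose that $p\sigma_-$ and $p\sigma_+$ are the same submersion $q\colon S\to C$. Then $p|_{M^\circ}$ extends to a submersion $E\to C$.*

*Proof.* The two maps $P_\pm(u,s)=p\bigl(\nu_\pm(\rho(s)u)\bigr)$ are smooth on all of $U\times\mathbb R$. Since $\rho$ vanishes to infinite order at $0$, the chain rule shows that both agree to infinite order along $U\times\{0\}$ with the map $(u,s)\mapsto q(\pi(u))$. Using $P_-$ for $s\le0$ and $P_+$ for $s\ge0$ therefore gives a smooth extension of $p|_{M^\circ}$.

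The extension is a submersion on $M^\circ$ by hypothesis. It is a submersion at each point of $U\times\{0\}$ because its restriction $q\pi$ to that hypersurface is already one. ∎

The use of a flat function is borrowed from the familiar way of concatenating smooth paths. Its advantage here is that the smooth manifold $E$ does not depend on $p$.

## 3. The construction

Let $B$ be a closed connected orientable surface of genus at least 2. Let $G=\langle\tau\rangle$ be a finite cyclic group acting smoothly and freely on $B$. Let $H_1,\dots,H_n$ be proper subgroups of $G$ that preserve orientation; repetitions are allowed.

For $A\subseteq\{1,\dots,n\}$, let $H_A$ be the subgroup generated by the $H_j$ with $j\in A$. Put
$$B_j=B/H_j,\qquad B_A=B/H_A,$$
so that $B_\varnothing=B$. These are closed orientable surfaces of genus at least 2, and $\tau$ acts on each of them. Square brackets denote the image of a point in the relevant quotient.

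**Theorem 3.** *There is a closed connected orientable 4-manifold $E$ with $2^n$ distinct fiberings $p_A\colon E\to B_A$, one for each $A\subseteq\{1,\dots,n\}$. The fibering $p_\varnothing$ has fiber $B_1\#\cdots\#B_n$ and is Torelli.*

*Proof.* **The manifold.** Let $M$ be the disjoint union of the products $M_j=B\times B_j$. Each contains two graphs, parametrized by $x\in B$:
$$L_j(x)=(x,[x]),\qquad R_j(x)=(x,\tau[x]).$$
They are disjoint because $G$ acts freely and $\tau\notin H_j$. Choose a $G$-invariant metric on $B$, scaled so that $B/G$ has injectivity radius greater than 1. The two graphs then have disjoint tubular neighborhoods
$$v\mapsto(x,[\exp_xv]),\qquad v\mapsto(x,\tau[\exp_xv])\qquad(v\in T_xB,\ |v|<1).$$

Let $E$ be obtained by joining $R_j$ to $L_{j+1}$ for $1\le j<n$. In the notation of Section 2, $S$ consists of $n-1$ copies of $B$ and $V=TS$. The pieces $M_j\cap M^\circ$ and the necks are connected and orientable, and they are arranged in a row with connected overlaps. Hence $E$ is connected and orientable.

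**The bundle maps.** Given $A$, let $k_j$ be the number of elements of $A$ smaller than $j$. Define a submersion $p_A\colon M\to B_A$ by
$$
p_A(x,y)=\begin{cases}\tau^{k_j}[x]&\text{if }j\notin A,\\[2pt] \tau^{k_j}[y]&\text{if }j\in A,\end{cases}\qquad (x,y)\in M_j. \tag{$*$}
$$
We have $k_{j+1}=k_j+1$ if $j\in A$, and $k_{j+1}=k_j$ otherwise. So in every case
$$p_A(R_j(x))=\tau^{k_{j+1}}[x]=p_A(L_{j+1}(x)).$$
This common value is a covering map $B\to B_A$. By Lemma 2 and Ehresmann's theorem, $(*)$ defines a smooth fiber bundle $p_A\colon E\to B_A$.

Fix $x_0\in B$, and let $Y_j=(\{x_0\}\times B_j)\cap M^\circ$. This is $B_j$ with at most two punctures. The fiber $F=p_\varnothing^{-1}(x_0)$ consists of $Y_1,\dots,Y_n$ joined in a row by annuli, so
$$F=B_1\#\cdots\#B_n.$$

**They are distinct.** Formula $(*)$ shows the following.

* If $j\notin A$, then $p_A$ is constant on $Y_j$.
* If $j\in A$, then $p_A|_{Y_j}$ is the $\pi_1$-surjective inclusion $Y_j\subseteq B_j$ followed by a covering $B_j\to B_A$. The image of $\pi_1Y_j$ therefore has finite index $|H_A|/|H_j|$ in $\pi_1B_A$, and in particular is nontrivial.

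If $j$ lies in exactly one of $A$ and $A'$, then exactly one of $p_A$ and $p_{A'}$ kills $\pi_1Y_j$. So their kernels differ.

**They are fiberings.** We have seen that $F$ is connected. For $A\neq\varnothing$, the number of components of a fiber $F_A$ of $p_A$ is the index of $(p_A)_*\pi_1E$ in $\pi_1B_A$. By the previous step, this index divides $|H_A|/|H_j|$ for every $j\in A$. Since $G$ is cyclic, $|H_A|=\operatorname{lcm}_{j\in A}|H_j|$, so the index is 1.

The surface $F_A$ is orientable because $E$ and $B_A$ are. It has genus at least 2 because
$$\chi(B_A)\,\chi(F_A)=\chi(E)=\chi(B)\,\chi(F)>0. \tag{$**$}$$

**The fibering $p_\varnothing$ is Torelli.** By $(*)$, the map $p_{\{j\}}|_F\colon F\to B_j$ is the inclusion on $Y_j$ and is constant on every other $Y_i$. It is thus the map that pinches the connected sum onto its $j$th summand. Together these pinch maps induce the standard isomorphism $H_1(F)\cong\bigoplus_jH_1(B_j)$. They all factor through the inclusion $\iota\colon F\to E$, so $\iota_*$ is injective on $H_1(F)$.

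If $h\colon F\to F$ is the monodromy along a loop, transport along that loop is a homotopy from $\iota$ to $\iota h$. Hence $\iota_*h_*=\iota_*$, and so $h_*=\mathrm{id}$. ∎

## 4. Proof of Theorem 1

**Parts (1) and (2).** Choose distinct primes $\ell_1,\dots,\ell_n$, and let $G$ be cyclic of order $\ell_1\cdots\ell_n$. Let $\Sigma$ be the surface of genus $g_1$. An epimorphism $\pi_1\Sigma\to\mathbb Z\to G$ defines a connected covering $B\to\Sigma$ with deck group $G$. Apply Theorem 3, with $H_j$ the subgroup of order $\ell_j$.

The base $B_A$ has genus
$$1+(g_1-1)\prod_{j\notin A}\ell_j.$$
These $2^n$ genera are pairwise different, and by $(**)$ so are the fiber genera. The set $A=\{1,\dots,n\}$ gives base genus $g_1$, and $A=\varnothing$ gives a Torelli fibering. Keep any $n$ of the fiberings that include these two.

**Part (3).** Let $B$ be a connected double cover of a genus 2 surface, with deck group $G$, and let every $H_j$ be trivial. Then $B$ has genus 3 and $F$ has genus $3n$. Theorem 3 gives $2^n$ distinct fiberings of a manifold with
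$$\chi(E)=(-4)(2-6n)=24n-8.\qquad∎$$

## 5. Two by-products

Theorem 3 does not require $\tau$ to preserve orientation. This triples the exponent in Salter's lower bound.

**Corollary 4.** *For every $n\ge1$, some 4-manifold of Euler characteristic $8n-4$ has $2^n$ distinct fiberings. Hence $N(d)\ge2^{\lfloor(d+1)/2\rfloor}$ for all $d\ge1$.*

*Proof.* Let $B$ be the orientation double cover of $\mathbb{RP}^2\#\mathbb{RP}^2\#\mathbb{RP}^2$, with deck group $G$, and let every $H_j$ be trivial. Then $B$ has genus 2 and $F$ has genus $2n$, so $\chi(E)=(-2)(2-4n)$. ∎

Lemma 2 does not require the pieces to be products. We use this to obtain nonzero signature, quoting two classical facts.

* **The Atiyah–Kodaira manifold** ([A], [K]; see [M, §4.3] and [C, §3]). Let $\Sigma$ be a genus 3 surface with a free orientation-preserving involution $\tau$. Let $f\colon B\to\Sigma$ be the covering defined by $\pi_1\Sigma\to H_1(\Sigma;\mathbb Z/2)$. There is a double cover $(p,q)\colon Z\to B\times\Sigma$ branched along the graphs of $f$ and $\tau f$. Both $p$ and $q$ are fiberings, and $Z$ has signature 256.
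* **Novikov additivity** [AS, §7]. The signature is additive when compact oriented 4-manifolds are glued along whole boundary components by orientation-reversing diffeomorphisms.

**Theorem 5.** *For every odd $n$, some closed oriented 4-manifold of signature 256 has $2^n$ distinct fiberings.*

*Proof.* Let $L,R\colon B\to Z$ be the lifts of the two graphs, so that
$$pL=pR=\mathrm{id},\qquad qL=f,\qquad qR=\tau f.$$
Each lift has normal Euler number $\chi(B)/2$, half that of the graph below it. Their oriented normal bundles are therefore isomorphic. Take copies $Z_1,\dots,Z_n$ of $Z$, and use such an isomorphism to join $R$ in $Z_j$ to $L$ in $Z_{j+1}$ for $1\le j<n$. As before, the result $E$ is connected and orientable. Its Euler characteristic is $n\chi(Z)-2(n-1)\chi(B)>0$.

Let $p_\varnothing=p$ on every $Z_j$. For $A\ne\varnothing$, define $p_A$ on $Z_j$ to be $\tau^{k_j}fp$ if $j\notin A$, and $\tau^{k_j}q$ if $j\in A$. On both surfaces at the $j$th neck, $p_\varnothing$ restricts to the identity and the other $p_A$ restrict to $\tau^{k_{j+1}}f$. Lemma 2 and Ehresmann's theorem give fiber bundles $p_\varnothing\colon E\to B$ and $p_A\colon E\to\Sigma$.

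The maps $p$ and $q$ are $\pi_1$-surjective, and they remain so when submanifolds of codimension 2 are deleted from $Z$. Hence all these bundles have connected fibers. The fibers have genus at least 2 because $\chi(E)>0$.

Suppose $j\in A\setminus A'$, and consider a fiber of $p$ in $Z_j$, with its at most two punctures. The map $p_{A'}$ is constant on it. The map $p_A$ is nontrivial on its fundamental group, since $q$ maps the unpunctured fiber to $\Sigma$ with degree 2. So the fiberings are distinct.

Finally, $\rho$ decreases on one half of each neck and increases on the other. We can therefore orient $E$ so that the $j$th piece carries $(-1)^{j-1}$ times the orientation of $Z$. The two tubes removed at each neck are then oppositely oriented copies of one disk bundle, so their signatures cancel. By Novikov additivity, $E$ has signature $\sum_{j=1}^n(-1)^{j-1}\,256=256$. ∎

Theorem 5 does not address the companion question of Salter and Catanese, whether a *complex* surface can have three fiberings. See [LP] for that problem.
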